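\documentclass[a4paper,12pt,reqno]{amsart}

\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\newcommand{\RR}{\mathbb R}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\cH}{\mathcal H}
\newcommand{\cY}{\mathcal Y}
\newcommand{\eps}{\varepsilon}
\newcommand{\Om}{\overline{\Omega}}
\newcommand{\pen}[1]{E^{\partial\Omega}_{#1}}
\newcommand{\Ele}{E^{\rm el}_{\rm lin}}
\newcommand{\dd}{\,\mathrm{d}}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\id}{id}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Surface penalization: an elementary proof]{An elementary convergence
proof for the surface penalization of self-interpenetration}
\author{Claude}
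\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of a theorem of Kr\"omer and Valdman: under a local
invertibility constraint, linear elastic energies with a nonlocal surface
penalty, discretized or not, converge to the elastic energy restricted by the
Ciarlet-Ne\v{c}as condition. The original proof depends on a global
invertibility theorem for Sobolev maps obtained from degree theory. Ours uses
the contraction principle and connectedness instead. A single construction
provides all recovery sequences.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

This note concerns the approximation of self-contact problems for elastic
solids by penalty methods. For a deformation $y:\Omega\to\RR^d$ of a body
$\Omega\subset\RR^d$, the usual way of excluding interpenetration of matter is
the Ciarlet-Ne\v{c}as condition \cite{CN}
\begin{equation}\label{CN}
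  \int_\Omega|\det\nabla y|\dd x\le |y(\Omega)|.
\end{equation}
Since \eqref{CN} is hard to impose in a computation, Kr\"omer and Valdman
replaced it by a penalty term, first a double integral over $\Omega$
\cite{KV19} and then a much cheaper one over $\partial\Omega$ \cite{KV23}. The
main result of the second paper, \cite[Theorem~16]{KV23}, states that the
surface penalty recovers \eqref{CN} in the limit, for a linear elastic model in
which deformations are locally Lipschitz and locally strongly monotone. We
reprove this result in full as Theorem~\ref{thm:main}.

The main difficulty is that the penalty only sees the boundary, whereas
\eqref{CN} concerns the whole body. In \cite{KV23}, which contains the only
proof known to us, the penalty is first estimated from both sides by the
measure of a set of near contact, and injectivity on $\partial\Omega$ is
deduced. The step from there to \eqref{CN} is a theorem of Kr\"omer \cite{K20}
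in the tradition of Ball \cite{B81}; see \cite{KR} for another application and
\cite{MM} for an extension. Its proof computes Brouwer's degree by means of the
multiplication theorem and a generalized Jordan-Brouwer separation theorem.

That theorem is designed for Sobolev maps which need not be locally injective,
and the present problem does not require it. In Section~\ref{sec:pen} we obtain
openness of admissible deformations from the contraction principle. If such a
deformation is injective on the boundary, its set of double points is then
seen to be open, closed and not all of $\Om$. We use neither degree theory nor
invariance of domain, and we need no weak continuity of determinants and no
contact sets. In Section~\ref{sec:conv} we construct the recovery sequences,
treating active and inactive local constraints together. Apart from basic
analysis and topology, the only results quoted without proof are the area
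formula and Morrey's lower semicontinuity theorem.

Most of the individual arguments have predecessors. The passage from the
boundary to the interior for locally injective maps is classical, see Meisters
and Olech \cite{MO}, Kestelman \cite{Ke} and Weinstein \cite{W}, and we claim
no novelty for Proposition~\ref{prop:global} or for the open-and-closed
argument behind it. Its first step is observed in \cite[Proposition~2.6]{MM} on
the basis of \cite{CKL}; we prove it by Eilenberg's method of maps into the
circle \cite{E}. The contraction in Lemma~\ref{lem:ball} is that of
Zarantonello \cite{Z}, and openness of the set of multiple values is also
exploited in \cite{KR}. The scaling in Lemma~\ref{lem:pen} and the idea of
removing self-contact by shrinking the domain come from \cite{KV19,KV23}; for
inner approximations of rough domains see also \cite{BZ}. Our contribution is
to show that these elementary tools suffice, together with the unified
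recovery construction.

\section{The surface penalty and the Ciarlet-Ne\v{c}as condition}\label{sec:pen}

Throughout, $\Omega\subset\RR^d$ is a bounded Lipschitz domain and $\varrho>0$
is fixed. For $m,M>0$, let $\cY(m,M)$ be the set of all
$y\in W^{1,2}(\Omega;\RR^d)$ such that
\begin{equation}\label{constraint}
  (y(x)-y(x'))\cdot(x-x')\ge m|x-x'|^2,\qquad |y(x)-y(x')|\le M|x-x'|
\end{equation}
for a.e.\ $x,x'\in\Omega$ with $|x-x'|<\varrho$. We always work with the
continuous representative of $y$ on $\Om$, for which \eqref{constraint} holds
for all $x,x'\in\Om$ with $|x-x'|<\varrho$. In particular,
\begin{equation}\label{lower}
  |y(x)-y(x')|\ge m|x-x'|\quad\text{if }|x-x'|<\varrho,
\end{equation}
so distinct points with the same image are at least $\varrho$ apart. The maps
in $\cY(m,M)$ are equicontinuous and have uniformly bounded gradients. By the
Arzel\`a-Ascoli theorem, if $y_k\in\cY(m,M)$ and $y_k\rightharpoonup y$ weakly
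in $W^{1,2}$, then
\begin{equation}\label{compact}
  y_k\to y\text{ uniformly on }\Om,\quad
  y_k\overset{*}{\rightharpoonup}y\text{ in }W^{1,\infty},\quad
  y\in\cY(m,M).
\end{equation}

For $\eps>0$, the penalty term of \cite{KV23} is
\begin{equation}\label{penalty}
  \pen{\eps}(y):=\frac{1}{\eps^{\beta+d-1}}
  \iint_{\partial\Omega\times\partial\Omega}
  P\Big(g(|x-x'|)-g\Big(\frac{|y(x)-y(x')|}{\eps}\Big)\Big),
\end{equation}
where both $x$ and $x'$ are integrated with respect to the surface measure
$\cH^{d-1}$. We assume that $\beta>d-1$, that $g:[0,\infty)\to[0,\infty)$ is
continuous and strictly increasing with $g(0)=0$, and that
$P:\RR\to[0,\infty)$ is continuous with $P(t)>0$ exactly for $t>0$.

\subsection{Behavior of the penalty term}

Only two qualitative properties of \eqref{penalty} are needed.

\begin{lem}[Blow-up and vanishing]\label{lem:pen}
Let $y_k\in\cY(m,M)$ and $0<\eps_k\to0$.
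\begin{enumerate}
\item[(a)] If no $y_k$ is injective on $\partial\Omega$, then
$\pen{\eps_k}(y_k)\to\infty$.
\item[(b)] If $y_k\to y$ uniformly and $y$ is injective on $\Om$, then
$\pen{\eps_k}(y_k)=0$ for all large $k$.
\end{enumerate}
\end{lem}

\begin{proof}
(a) Choose $a\ne a'$ in $\partial\Omega$ with $y_k(a)=y_k(a')$, so that
$|a-a'|\ge\varrho$, and put $r:=\varrho\eps_k/(8M)$. For large $k$, all
$x\in\partial\Omega\cap B_r(a)$ and $x'\in\partial\Omega\cap B_r(a')$ satisfy
\[
  |x-x'|\ge\frac{\varrho}{2},\qquad
  \frac{|y_k(x)-y_k(x')|}{\eps_k}\le\frac{2Mr}{\eps_k}=\frac{\varrho}{4}.
\]
For these pairs, the argument of $P$ lies in the fixed interval
$[g(\frac\varrho2)-g(\frac\varrho4),\,g(\diam\Omega)]$, on which $P$ has a
positive minimum. As $\partial\Omega$ is Lipschitz, the pairs form a set of
measure at least $c\,r^{2(d-1)}$. Hence
$\pen{\eps_k}(y_k)\ge c'\eps_k^{\,d-1-\beta}\to\infty$, where $c,c'>0$ do not
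depend on $k$.

(b) On the compact set of pairs in $\Om$ with $|x-x'|\ge\varrho$, the quotients
$|y_k(x)-y_k(x')|/|x-x'|$ converge uniformly to a positive continuous function.
Together with \eqref{lower}, this gives $c>0$ such that
$|y_k(x)-y_k(x')|\ge c|x-x'|$ for all $x,x'\in\Om$ and all large $k$. Once
$\eps_k\le c$, the argument of $P$ is nowhere positive.
\end{proof}

\subsection{Consequences of the local constraint}

Admissible deformations are open on $\Omega$, with a uniform estimate.

\begin{lem}[Openness]\label{lem:ball}
If $y\in\cY(m,M)$, $\overline B_r(x)\subset\Omega$ and $0<r<\varrho/2$, then
$y(\overline B_r(x))\supset\overline B_{mr/2}(y(x))$.
\end{lem}

\begin{proof}
Let $|z-y(x)|\le mr/2$, $\lambda:=m/M^2$ and $T(\xi):=\xi-\lambda(y(\xi)-z)$.
For $\xi,\xi'\in\overline B_r(x)$, \eqref{constraint} yields
\[
  |T(\xi)-T(\xi')|^2\le(1-2\lambda m+\lambda^2M^2)|\xi-\xi'|^2
  \le\big(1-\tfrac{\lambda m}{2}\big)^2|\xi-\xi'|^2,
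\]
where $0<\lambda m\le1$. Since $|T(x)-x|\le\frac{\lambda m}{2}r$, the map $T$
is a contraction of $\overline B_r(x)$ into itself. Its fixed point solves
$y(\xi)=z$.
\end{proof}

\begin{cor}\label{cor:CN}
Let $y\in\cY(m,M)$.
\begin{enumerate}
\item[(a)] $y$ satisfies \eqref{CN} if and only if it is injective on $\Omega$.
\item[(b)] If $y$ is the uniform limit of maps $y_k\in\cY(m,M)$ that are
injective on $\Omega$, then $y$ is injective on $\Omega$.
\end{enumerate}
\end{cor}

\begin{proof}
(a) Let $N(z)$ be the number of preimages of $z$ in $\Omega$. The area formula
for Lipschitz maps \cite[Section~3.3]{EG} states that
$\int_\Omega|\det\nabla y|\dd x=\int_{y(\Omega)}N(z)\dd z$. Thus \eqref{CN}
holds exactly if $\{N\ge2\}$ is a null set. This set is open by
Lemma~\ref{lem:ball}, so it is null only if it is empty.

(b) Suppose that $y(x)=y(x')$ with $x\ne x'$ in $\Omega$, and choose
$0<r<\varrho/2$ with $\overline B_r(x)\subset\Omega\setminus\{x'\}$. For large
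$k$ we have $|y_k(x')-y_k(x)|\le mr/2$, so $y_k(x')\in y_k(\overline B_r(x))$
by Lemma~\ref{lem:ball}. This contradicts the injectivity of $y_k$.
\end{proof}

\subsection{From injectivity on the boundary to global injectivity}

The next statement takes the place of the degree theory of \cite{K20}.

\begin{prop}\label{prop:global}
Suppose that $\RR^d\setminus\partial\Omega$ has exactly two connected
components. If $y\in\cY(m,M)$ is injective on $\partial\Omega$, then it is
injective on $\Om$.
\end{prop}

\begin{proof}
{\bf Step 1: $\partial\Omega$ is connected.}
The two components are $\Omega$ and $V:=\RR^d\setminus\Om$. As $\Omega$ is
Lipschitz, the connected sets $\Om$ and $\overline V$ cover $\RR^d$ and
intersect in $\partial\Omega$. Let $f:\partial\Omega\to\{0,1\}$ be continuous,
and extend it to a continuous real function on $\RR^d$. The map equal to
$e^{i\pi f}$ on $\Om$ and to $e^{-i\pi f}$ on $\overline V$ is well defined and
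continuous. Since $\RR^d$ is simply connected, it has the form $e^{i\pi\theta}$
with a continuous $\theta:\RR^d\to\RR$. Now $\theta-f$ on $\Om$ and $\theta+f$
on $\overline V$ take values in $2\ZZ$, so both are constant. Hence $f$ is
constant on $\partial\Omega$.

\smallskip\noindent{\bf Step 2: There are no double points.}
Call $x'\in\Om$ a \emph{partner} of $x\in\Om$ if $x'\ne x$ and $y(x')=y(x)$,
and let $D$ be the set of points that have a partner. Partners are at least
$\varrho$ apart, so $D$ is compact. Moreover,
\begin{equation}\label{partner}
  \text{if $x$ has a partner $x'\in\Omega$, then $D$ is a neighborhood of $x$
  in $\Om$.}
\end{equation}
Indeed, take an open ball $B\subset\Omega$ around $x'$ with
$x\notin\overline B$. By Lemma~\ref{lem:ball},
$y^{-1}(y(B))\setminus\overline B$ is open in $\Om$. It contains $x$ and is
contained in $D$.

Let $x_0$ maximize $|y|$ on $\Om$. As $y(\Omega)$ is open, all preimages of
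$y(x_0)$ lie on $\partial\Omega$, where $y$ is injective. Thus
$x_0\in\partial\Omega\setminus D$.

A partner of a boundary point must lie in $\Omega$. By \eqref{partner},
$D\cap\partial\Omega$ is therefore open and closed in $\partial\Omega$. It
misses $x_0$, so it is empty by Step~1. Since partners themselves belong to
$D$, all partners now lie in $\Omega$. By \eqref{partner} again, $D$ is open
and closed in the connected set $\Om$. It misses $x_0$, so $D=\emptyset$.
\end{proof}

\section{Convergence of the penalized energies}\label{sec:conv}

We now combine the penalty with the elastic energy. The results above give the
lower bound. For the recovery sequences, we still have to move a deformation
out of self-contact with little change in the constants of \eqref{constraint}.

\subsection{An auxiliary result: shrinking along a vector field}

\begin{lem}[Shrinking]\label{lem:shrink}
There are smooth injective maps $\Psi_t:\Om\to\Omega$, defined for small $t>0$,
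such that for every $u\in\cY(m,M)$:
\begin{enumerate}
\item[(a)] $u\circ\Psi_t\in\cY(m-Ct,M+Ct)$ for small $t$, with $C$ independent
of $t$;
\item[(b)] $u\circ\Psi_t\to u$ strongly in $W^{1,2}$ as $t\to0$.
\end{enumerate}
\end{lem}

\begin{proof}
As $\Omega$ is Lipschitz, $\Om$ is covered by finitely many open sets $U_j$
with vectors $e_j$ such that $x+\sigma e_j\in\Omega$ for all $x\in\Om\cap U_j$
and $0<\sigma\le1$. (Take a short inward vector along the axis of a boundary
chart, and $e_j=0$ for an interior set.) With a partition of unity
$\varphi_j\in C_c^\infty(U_j;[0,1])$ on $\Om$, define
\[
  \Psi_t:=\id+t\sum\nolimits_j\varphi_je_j .
\]
For small $t$, this is a diffeomorphism of $\RR^d$. Starting from $x\in\Om$,
add the vectors $t\varphi_j(x)e_j$ one at a time. If $t\le1$ and $t\sum_j|e_j|$
is smaller than each $\dist(\supp\varphi_j,\RR^d\setminus U_j)$, then
inductively every step with $\varphi_j(x)>0$ starts in $\Om\cap U_j$ and ends
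in $\Omega$. There is at least one such step, so $\Psi_t(x)\in\Omega$.

(a) Let $x,x'\in\Om$ with $r:=|x-x'|<\varrho$. Put
$(\xi,\xi'):=(\Psi_t(x),\Psi_t(x'))$ if $r<\varrho/2$, and $(\xi,\xi'):=(x,x')$
otherwise. For small $t$, we have $|\xi-\xi'|<\varrho$ and, uniformly in $x$
and $x'$,
\begin{align*}
  x-x'&=\xi-\xi'+O(tr),\\
  u(\Psi_t(x))-u(\Psi_t(x'))&=u(\xi)-u(\xi')+O(tr).
\end{align*}
In the first case this holds because $\Psi_t-\id$ has Lipschitz constant
$O(t)$, and in the second because $u\circ\Psi_t-u=O(t)$ and $r\ge\varrho/2$.
Now (a) follows from \eqref{constraint} for $u$ at the pair $(\xi,\xi')$.

(b) We have $u\circ\Psi_t\to u$ uniformly, and a change of variables gives
\[
  \int_\Omega|\nabla(u\circ\Psi_t)|^2\dd x
  \le(1+O(t))\int_{\Psi_t(\Omega)}|\nabla u|^2\dd x
  \le(1+O(t))\int_\Omega|\nabla u|^2\dd x .
\]
Thus $u\circ\Psi_t\rightharpoonup u$ weakly in $W^{1,2}$ and
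$\limsup_{t\to0}\|u\circ\Psi_t\|_{W^{1,2}}\le\|u\|_{W^{1,2}}$. In a Hilbert
space, this implies strong convergence.
\end{proof}

\subsection{The constrained linear elastic model}\label{ssec:LE}

Fix $0<l<L$ and set
\[
  \cY:=\cY(l,L),\qquad \hat\cY:=\bigcup_{\tau>1}\cY(l\tau,L/\tau).
\]
The elastic energy is $\Ele(y):=\int_\Omega Q(\nabla y)\dd x$, where
$Q:\RR^{d\times d}\to\RR$ is continuous and quasiconvex. This includes the
quadratic densities of linear elasticity. By Morrey's theorem
\cite[Theorem~8.4]{D}, $\Ele$ is sequentially weakly$^*$ lower semicontinuous
on $W^{1,\infty}(\Omega;\RR^d)$. On each $\cY(m,M)$, it is bounded, and it is
strongly $W^{1,2}$-continuous by dominated convergence.

For $h>0$, let $Y_h$ be a finite dimensional linear subspace of
$W^{1,2}(\Omega;\RR^d)$. With distances measured in $W^{1,2}$, we assume that
\begin{equation}\label{approx}
  \dist(u,Y_h\cap\cY)\to0\quad\text{as }h\to0,\quad
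  \text{for every }u\in\hat\cY .
\end{equation}
The model without discretization corresponds to $Y_0:=W^{1,2}(\Omega;\RR^d)$.
For $h\ge0$, the penalized energy and its limit are
\begin{align*}
  E^h_\eps(y)&:=\begin{cases}
    \Ele(y)+\pen{\eps}(y)&\text{if }y\in Y_h\cap\cY,\\
    +\infty&\text{otherwise,}\end{cases}\\
  E(y)&:=\begin{cases}
    \Ele(y)&\text{if $y\in\cY$ satisfies \eqref{CN},}\\
    +\infty&\text{otherwise.}\end{cases}
\end{align*}

\begin{thm}[Kr\"omer and Valdman]\label{thm:main}
In the above setting, suppose that $\RR^d\setminus\partial\Omega$ has exactly
two connected components. Let $0<\eps(k)\to0$, and either let $0<h(k)\to0$ and
assume \eqref{approx}, or let $h(k)=0$ for all $k$. Then the following holds
for every $y\in W^{1,2}(\Omega;\RR^d)$.
\begin{enumerate}
\item[(i)] If $y_k\rightharpoonup y$ weakly in $W^{1,2}$, then
$\liminf_k E^{h(k)}_{\eps(k)}(y_k)\ge E(y)$.
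\item[(ii)$_1$] If $y\in\hat\cY$ or $y$ violates \eqref{CN}, there are
$y_k\to y$ strongly in $W^{1,2}$ with $E^{h(k)}_{\eps(k)}(y_k)\to E(y)$.
\item[(ii)$_2$] If $y\in\cY\setminus\hat\cY$ satisfies \eqref{CN} and $\tau>1$,
there are $y_k\in Y_{h(k)}\cap\cY(l/\tau,L\tau)$ with $y_k\to y$ strongly in
$W^{1,2}$ and
\[
  \Ele(y_k)+\pen{\eps(k)}(y_k)\to\Ele(y).
\]
\end{enumerate}
\end{thm}

As usual, recovery sequences only have to be specified for large $k$.

\begin{rem}[Comparison of assumptions]\label{rem:assumptions}
In \cite{KV23}, it is assumed that
\[
  \sup_{\tau>1}\,\dist\big(u,Y_h\cap\cY(\tilde l/\tau,\tilde L\tau)\big)\to0
  \quad\text{as }h\to0
\]
whenever $l<\tilde l<\tilde L\le L$ and $u\in\cY(\tilde l,\tilde L)$. This
implies \eqref{approx}: for $u\in\hat\cY$, take $\tilde l=l\tau$ and
$\tilde L=L/\tau$ with $\tau>1$ close to $1$. The conditions on $P$ in
\cite{KV23} also imply ours, and $\det\nabla y>0$ a.e.\ is automatic under
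\eqref{constraint}. Hence Theorem~\ref{thm:main} contains
\cite[Theorem~16]{KV23}.
\end{rem}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
{\bf (i) Lower bound.}
We may assume that the lower limit is not $+\infty$ and, passing to a
subsequence, that it is a limit of finite energies. Then $y_k\in\cY$, so
\eqref{compact} applies, and the penalties $\pen{\eps(k)}(y_k)$ are bounded. By
Lemma~\ref{lem:pen}(a), all but finitely many $y_k$ are injective on
$\partial\Omega$, hence on $\Om$ by Proposition~\ref{prop:global}. By
Corollary~\ref{cor:CN}, $y$ satisfies \eqref{CN}. Therefore
\[
  E(y)=\Ele(y)\le\liminf_k\Ele(y_k)\le\liminf_kE^{h(k)}_{\eps(k)}(y_k).
\]

\smallskip\noindent{\bf (ii) Recovery sequences.}
If $y$ violates \eqref{CN}, then $E(y)=+\infty$, and $y_k:=y$ works by (i). So
let $y\in\cY$ satisfy \eqref{CN}. By Corollary~\ref{cor:CN}(a), $y$ is
injective on $\Omega$. In case (ii)$_1$, put $s:=0$. In case (ii)$_2$, choose
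$s>0$ so small that $l-2sL\ge l/\tau$ and $L+2sL\le L\tau$. Define
\[
  Z_k:=\big\{z\in Y_{h(k)}\cap\cY(l-2sL,L+2sL)\ \big|\ \pen{\eps(k)}(z)=0\big\}.
\]
In both cases, it suffices to show that $\dist(y,Z_k)\to0$, because any
$y_k\in Z_k$ with $y_k\to y$ in $W^{1,2}$ satisfy $\Ele(y_k)\to\Ele(y)$.

We write
\begin{equation}\label{split}
  y=u+s(u-w),\qquad\text{where }w:=\frac{l+L}{2}\id,\quad u:=\frac{y+sw}{1+s}.
\end{equation}
Clearly $w\in\hat\cY$. Also $u\in\hat\cY$: either $u=y\in\hat\cY$, or $s>0$ and
$u$ satisfies \eqref{constraint} with the constants $l$ and $L$ both moved
towards $\frac{l+L}{2}$.

Fix $t>0$ so small that $u\circ\Psi_t$ and $w\circ\Psi_t$ belong to $\hat\cY$,
using Lemma~\ref{lem:shrink}(a). By \eqref{approx}, or trivially if $h(k)=0$,
these two maps are $W^{1,2}$-limits of sequences $u_k,w_k\in Y_{h(k)}\cap\cY$.
Since $Y_{h(k)}$ is linear and $s(u_k-w_k)$ is $2sL$-Lipschitz on pairs at
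distance less than $\varrho$,
\[
  z_k:=u_k+s(u_k-w_k)\in Y_{h(k)}\cap\cY(l-2sL,L+2sL).
\]
By \eqref{split}, $z_k\to y\circ\Psi_t$ in $W^{1,2}$, hence uniformly by
\eqref{compact}. The limit is injective on $\Om$ because
$\Psi_t(\Om)\subset\Omega$. Thus $z_k\in Z_k$ for large $k$ by
Lemma~\ref{lem:pen}(b), and
\[
  \limsup_k\dist(y,Z_k)\le\|y-y\circ\Psi_t\|_{W^{1,2}}.
\]
By Lemma~\ref{lem:shrink}(b), the right-hand side tends to zero as $t\to0$.
\end{proof}

\subsection{Remarks on the proof}

\begin{rem}[Active constraint]
For $y\in\cY\setminus\hat\cY$, the map $y\circ\Psi_t$ may lie outside $\cY$,
where neither \eqref{approx} nor the assumption quoted in
Remark~\ref{rem:assumptions} applies. The proof of (ii)$_2$ in \cite{KV23}
invokes the approximation property also for $\tilde l=l$. The decomposition
\eqref{split} makes such an extension unnecessary, since only maps in $\hat\cY$
are ever approximated.
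\end{rem}

\begin{rem}[Role of local injectivity]
Local injectivity up to the boundary is what makes the set $D$ in
Proposition~\ref{prop:global} closed. Our argument therefore does not reprove
the more general invertibility theorems of \cite{K20,MM}. It shows that
Theorem~\ref{thm:main} is independent of them.
\end{rem}

\end{document}
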